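# First passage time for $g$-subdiffusion with position-dependent vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-passage time distribution of vanishing $g$-subdiffusive particles is known when vanishing does not depend on position. We treat media made of several phases whose local survival probabilities differ by powers of time. We give an exact representation of the first-passage density and prove its long-time asymptotics, including the amplitudes. The vanishing rate does not average out, however finely the phases are mixed. The tail exponent is instead fixed by an explicit equation involving Gamma functions and volume fractions. It varies continuously with the composition up to a threshold, where a logarithm appears, and is constant beyond it. Periodic and random media are covered, for any subdiffusion clock.

*Introduction.* A subdiffusing molecule spends its time in traps whose durations have a tail of index $\alpha\in(0,1)$. In $g$-subdiffusion this motion runs on a deterministic clock $g_1(t)$ [2]. Kosztołowicz [1] let the molecule vanish, with survival probability $\rho_0(t)={\rm E}_\beta(-\lambda g_2^\beta(t))$, where ${\rm E}_\beta$ is the Mittag-Leffler function and $g_2$ is a second clock. For the first passage from $x_0$ to $x_M=x_0+L$, $L>0$, he obtained the density

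$$F(t)=g_1'(t)\,\rho_0(t)\,f_{0,\alpha/2}\big(g_1(t);L/\sqrt D\big).\tag{1}$$

Here $f_{0,\alpha/2}(\cdot\,;b)$ has Laplace transform $e^{-bq^{\alpha/2}}$. The derivation requires vanishing to be independent of position. This fails in one of the motivating systems, an antibiotic crossing a "plum pudding" of biofilm and mucus. The position-dependent case is left open in [1].

Later work on first passage in $g$-subdiffusion treats immortal particles in bounded domains [3]. Target and escape problems for mortal walkers have been solved for position-independent death [4,5]. Evolution equations with position- and time-dependent rates are available [6,7], but the time dependence prevents their solution by Laplace transform. Li and Han [8] recently found first-passage tails for immortal particles with variable order $\alpha(x)$. The closest earlier work is that of Lapeyre and Dentz [9]. They showed that subdiffusion prevents the averaging of decay rates, in a model without a target where a time-independent rate is redrawn at every step.

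Here the medium is fixed and the rates depend on both position and time, as they do for position-dependent Mittag-Leffler kinetics. To our knowledge, the exponents and the transition found below are new. Proofs are given in the Supplemental Material.

*Model.* Time is dimensionless, and $g_1(0)=0$, $g_1'>0$, $g_1(\infty)=\infty$. Let $B_u$ be Brownian motion with generator $D\partial_x^2$ and $B_0=x_0$. Let $S_u$ be an independent stable subordinator with $\mathbb E e^{-qS_u}=e^{-uq^\alpha}$. Its jumps, which are the trapping times, have intensity

$$\nu(r)=\alpha r^{-1-\alpha}/\Gamma(1-\alpha).$$

The molecule is at $B_u$ while $S_{u-}\le g_1(t)<S_u$. Without vanishing, its density solves the $g$-subdiffusion equation [2,10].

A molecule at $x$ vanishes at the rate $-\partial_t\ln\rho(x,t)$, where $\rho(x,t)$ is the survival probability of a molecule held at $x$. We write

$$\rho(x,t)=\rho_0(t)\exp\Big(-\int_0^{g_1(t)}k(x,s)\,ds\Big),\tag{2}$$

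with an arbitrary reference survival function $\rho_0$. The half-line $x<x_M$ is divided into phases $\Omega_1,\dots,\Omega_n$ of positive Lebesgue measure. We assume the following for some $\delta\in(0,1)$.

**(A1)** For $s\le1$, $|k(x,s)|$ is bounded by an integrable function of $s$. There are numbers $0=d_1<d_2<\dots<d_n$ such that

$$|k(x,s)-d_j/s|\le Cs^{-1-\delta},\qquad x\in\Omega_j,\ s\ge1.$$

**(A2)** The phases have volume fractions $p_j\ge0$:

$$\big|\,{\rm Leb}\big(\Omega_j\cap(x_M-\ell,x_M)\big)-p_j\ell\,\big|\le C\ell^{1-\delta},\qquad \ell\ge1 .$$

Thus $\Omega_1$ is the least lethal phase. Periodic media satisfy (A2). So does almost every medium whose equal cells have independent, identically distributed phases, by the law of the iterated logarithm.

*First passage time.* Let $\tau$ be the time at which $B$ hits $x_M$, and put

$$W_u=\exp\Big(-\sum_{w\le u}\int_{S_{w-}}^{S_w}k(B_w,s)\,ds\Big).$$

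The molecule arrives when $g_1(t)=S_\tau$. Given its trajectory, it is then alive with probability $\rho_0(t)W_\tau$. Hence

$$F(t)=g_1'(t)\,\rho_0(t)\,H(g_1(t)),\qquad H(s)\,ds=\mathbb E[W_\tau;\,S_\tau\in ds].\tag{3}$$

Let $M$ be the largest jump of $S$ on $[0,\tau]$. Let $W^{u,r}$ be the value of $W_\tau$ after an extra jump $r$ is inserted at time $u$. The Mecke formula for Poisson processes [11], applied to the almost surely unique largest jump, gives

$$H(s)=\mathbb E\int_0^\tau \nu(s-S_\tau)\,\mathbf 1\{s-S_\tau>M\}\,W^{u,s-S_\tau}\,du .\tag{4}$$

We always use this version of the density. Singling out the largest term is a familiar device for heavy-tailed sums [12]. For $k\equiv0$ we have $\mathbb Ee^{-qS_\tau}=e^{-Lq^{\alpha/2}/\sqrt D}$, and Eq. (3) becomes Eq. (1).

Integration by parts and the Beta integral give

$$\Phi(q):=\int_0^\infty\big[1-(1+r)^{-q}\big]\nu(r)\,dr=\frac{\Gamma(q+\alpha)}{\Gamma(q)},\qquad q>-\alpha .$$

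This function is strictly increasing and strictly concave, with $\Phi(0)=0$. Define

$$\Lambda(z)=\sum_{j=1}^n p_j\,\frac{\Gamma(d_j-z+\alpha)}{\Gamma(d_j-z)},\qquad z<\alpha .\tag{5}$$

It is strictly decreasing and $\Lambda(0)\ge0$. If $\Lambda(\alpha/2)\le0$, it therefore has a unique zero $\theta\in[0,\alpha/2]$.

**Theorem.** *Assume (A1) and (A2). As $t\to\infty$,*

$$F(t)\sim g_1'(t)\rho_0(t)\times\begin{cases}A_1\,g_1(t)^{-1-\alpha/2-\theta}, & \text{(i) }\ \Lambda(\alpha/2)<0,\\[2pt] A_2\,g_1(t)^{-1-\alpha}\ln g_1(t), & \text{(ii) }\ \Lambda(\alpha/2)=0,\ p_1>0,\\[2pt] A_3\,g_1(t)^{-1-\alpha}, & \text{(iii) }\ \Lambda(\alpha/2)>0.\end{cases}\tag{6}$$

*The amplitudes are finite and positive, and are given by*

$$A_1=\frac{\alpha\,a\,\mathbb E\zeta^{\alpha/2}}{\sqrt{4\pi D}},\qquad A_2=\frac{\alpha^2p_1\,a\,\mathbb E\zeta^{-\alpha/2}}{\Gamma(1-\alpha)\sqrt{\pi D}},$$

$$A_3=\frac{\alpha}{\Gamma(1-\alpha)}\,\mathbb E\int_0^\tau W_u\exp\Big(-\int_{S_u}^\infty k(B_u,s)\,ds\Big)du .$$

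*Here*

$$a=\lim_{u\to\infty}\mathbb E\big[(x_M-B_u)\,W_u\,(1+S_u)^\theta;\ \tau>u\big],$$

*and the law of $\zeta$ is*

$$\mathbb Ef(\zeta)=\frac{\mathbb E\big[I^{-1}f(I^{-1/\alpha})\big]}{\alpha|\Lambda'(\theta)|},\qquad I=\int_0^\infty e^{-\alpha\xi_w}dw,\tag{7}$$

*where $\xi$ is the subordinator with Laplace exponent $q\mapsto\Lambda(\theta-q)$.*

In case (i), late arrivals come from long excursions through the medium. In case (iii), they come from one long stay in a trap located in $\Omega_1$.

*Examples.* For $k\equiv0$ we have $\theta=0$, $a=L$, and $\zeta$ has the law of $S_1$. Then $A_1=\alpha L/[2\sqrt D\,\Gamma(1-\alpha/2)]$, which agrees with the tail of Eq. (1).

Next let each phase obey the survival equation of [1] with its own parameters:

$$\rho(x,t)={\rm E}_{\beta_j}\big(-\lambda_jg_2^{\beta_j}(t)\big),\qquad x\in\Omega_j,$$

where $\lambda_j>0$ and $0<\beta_1<\dots<\beta_n<1$. Take $\rho_0$ to be the survival function in $\Omega_1$. Suppose that $g_2=h(g_1)$ with $h'(s)/h(s)=\kappa/s+O(s^{-1-\delta})$ and $\kappa>0$. This includes every choice $g_2=g_1$, in particular the oscillating clocks of [1]. The large-argument expansion of ${\rm E}_\beta$ gives

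$$-\frac{d}{dw}\ln{\rm E}_\beta(-\lambda w^\beta)=\frac\beta w+O(w^{-1-\beta}).$$

So (A1) holds, possibly with a smaller $\delta$, and $d_j=\kappa(\beta_j-\beta_1)$. The exponents in Eq. (6) do not depend on the $\lambda_j$.

For two phases write $p=p_1$ and $d=d_2$. If $d<\alpha/2$, case (i) holds for every $p$. If $d>\alpha/2$, there is a critical volume fraction

$$p_c=\frac{\Phi(d-\alpha/2)}{\Phi(d-\alpha/2)-\Phi(-\alpha/2)} .\tag{8}$$

Cases (i), (ii) and (iii) then correspond to $p>p_c$, $p=p_c$ and $p<p_c$. The last includes $p=0$, so even a single bounded patch of $\Omega_1$ controls the tail.

For $d=1$ the equation for $\theta$ is elementary:

$$\Lambda(z)=\big[\alpha(1-p)-z\big]\frac{\Gamma(\alpha-z)}{\Gamma(1-z)},\qquad \theta=\alpha(1-p),\qquad p_c=\tfrac12 .$$

*Final remarks.* One might try to use Eq. (1) with the volume-averaged rate. This would replace $\theta$ by $\bar d=\sum_jp_jd_j$, which is always wrong when two phases have positive volume fractions. Indeed, Jensen's inequality gives $\Lambda(z)<\Phi(\bar d-z)$. Hence $\theta<\bar d$ in cases (i) and (ii), and $\bar d>\alpha/2$ in case (iii). Averaging thus underestimates the density of late arrivals by a factor that grows as a power of $g_1(t)$. This reflects weak ergodicity breaking [13]: a few traps take up a finite share of the elapsed time.

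The constants $a$ and $A_3$ depend on the arrangement of the phases, and we have no closed form for them in general. The theorem does not cover the borderline $\Lambda(\alpha/2)=0$ with $p_1=0$, or phases whose rates differ by more than $O(1/s)$.

---

# Supplemental Material: Proof of the theorem

We first fix the Brownian path and average over $S$ alone, denoting this average by $\mathbb E'$ (Secs. I and II). We then average over paths (Sec. III), and find the tail and the density (Secs. IV and V). The constants $C,c>0$ may depend on the model and on fixed exponents and test functions, but not on the path or the times.

## I. Moments along a fixed path

Put $\sigma_u=1+S_u$, and $d(u)=d_j$ when $B_u\in\Omega_j$. Let $W_{v,u}=W_u/W_v$ and

$$V_{v,u}=\prod_{v<w\le u}(\sigma_w/\sigma_{w-})^{-d(w)}\le1 .$$

This is the weight for the rate $d_j/(1+s)$. By (A1),

$$|\ln(W_{v,u}/V_{v,u})|\le C\sigma_v^{-\delta}.\tag{S1}$$

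With $\eta=\delta/4$, we measure how evenly the path samples the phases by

$$\Delta(w)=\sum_j\Big|\int_0^w\big(\mathbf 1_{\Omega_j}(B_{w'})-p_j\big)dw'\Big|,\qquad K=1+\sup_w\frac{\Delta(w)}{(1+w)^{1-\eta}} .$$

The supremum runs over the time interval on which the path is given.

Start at time $v$ from $\sigma_v=\sigma$, and set $m_z(u)=\mathbb E'_{v,\sigma}[V_{v,u}\sigma_u^z]$ for $z<\alpha$. A jump $r$ multiplies $V\sigma^z$ by $(1+r/\sigma_{u-})^{z-d(u)}$. The compensation formula therefore gives, for almost every $u$,

$$m_z'(u)=-\Phi(d(u)-z)\,m_{z-\alpha}(u).\tag{S2}$$

The compensator converges absolutely because $z<\alpha$.

Let $R_z=m_{z-\alpha}/m_z$. From Eq. (S2),

$$R_z'=-\Phi(d(u)-z+\alpha)R_zR_{z-\alpha}+\Phi(d(u)-z)R_z^2 .$$

The Cauchy–Schwarz inequality gives $R_{z-\alpha}\ge R_z$. Also $\Phi(d(u)-z+\alpha)>0$. Thus $R_z'\le-b_zR_z^2$, where

$$b_z=\min_j\big[\Phi(d_j-z+\alpha)-\Phi(d_j-z)\big]>0.$$

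Since $R_z(v)=\sigma^{-\alpha}$, we obtain

$$R_z(u)\le\frac{C}{\sigma^\alpha+u-v},\qquad |R_z'(u)|\le\frac{C}{(\sigma^\alpha+u-v)^2}.\tag{S3}$$

Define $\psi(w)=\int_v^w[\Phi(d(w')-z)-\Lambda(z)]dw'$, so that

$$|\psi(w)|\le C\min\{w-v,\ K(1+w)^{1-\eta}\}.$$

Dividing Eq. (S2) by $m_z$ and integrating by parts gives

$$\ln\frac{m_z(u)}{\sigma^z}=-\Lambda(z)\int_v^uR_z\,dw-J,\qquad J=\psi(u)R_z(u)-\int_v^u\psi R_z'\,dw.\tag{S4}$$

For $v=0$ and $\sigma=1$, splitting the last integral at $w=K^{1/\eta}$ gives $|J|\le C(1+\ln K)$. For $v\ge1$ and $\sigma=yv^{1/\alpha}$ there are two bounds:

$$|J|\le CKv^{-\eta}(1+y^{-\alpha})^2,\qquad |J|\le C\big[1+\ln(1+y^{-\alpha})+Kv^{-\eta}\big].\tag{S5}$$

The first uses $\sigma^\alpha+w-v\ge\min(1,y^\alpha)\,w$. The second follows by splitting the integral at $w=2v$.

In cases (i) and (ii) set $z_0=\theta$. In case (iii) fix $z_0\in(\alpha/2,\alpha)$ with $\Lambda(z_0)>0$.

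**Lemma 1.** *For every $z<\alpha$,*

$$\mathbb E'[W_u\sigma_u^z]\le CK^C(1+u)^{(z-z_0)/\alpha}.\tag{S6}$$

*In cases (i) and (ii), also $\mathbb E'[W_u\sigma_u^\theta]\ge cK^{-C}$.*

*Proof.* By Eq. (S1) we may replace $W$ by $V$. Equation (S4) gives Eq. (S6) for $z=z_0$, and it gives the lower bound when $\Lambda(z_0)=0$. Equation (S3) extends the upper bound to $z=z_0-N\alpha$, $N=1,2,\dots$, and Hölder's inequality extends it to all $z<z_0$. For $z_0<z<\alpha$, integrate $m_z'\le Cm_{z-\alpha}$ and use $z-\alpha<z_0$. ∎

## II. Scaling limit along a fixed path

This section concerns cases (i) and (ii). Define finite measures on $(0,\infty)$ by

$$\mu_u(f)=\mathbb E'\big[W_u\,\sigma_u^\theta\,f(\sigma_u/u^{1/\alpha})\big].$$

For $u\ge1$, Lemma 1 gives

$$\mu_u(y^q)\le C_qK^{C_q}\qquad\text{for all } q<\alpha-\theta.\tag{S7}$$

Since $\Lambda(\theta)=0$,

$$\Lambda(\theta-q)=\sum_jp_j\int_0^\infty\big[1-(1+r)^{-q}\big](1+r)^{\theta-d_j}\nu(r)\,dr .$$

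This is the Laplace exponent of a non-arithmetic subordinator $\xi$ with finite mean $|\Lambda'(\theta)|$. Let $Z$ be its Lamperti transform [14], the increasing self-similar Markov process that jumps from $y$ to $y+r$ with intensity $\sum_jp_j(1+r/y)^{\theta-d_j}\nu(r)$.

We use the following theorem of Bertoin and Caballero [15] and Bertoin and Yor [16]. If the underlying subordinator is non-arithmetic and has finite mean, then $Z_1$ converges in law as $Z_0\to0$, and the limit is the variable $\zeta$ of Eq. (7). Moment recursions like Eq. (S2), with constant coefficients, are standard in that theory.

**Lemma 2.** *Fix $K_0$. The following hold uniformly over paths on $[0,u]$ with $K\le K_0$.*

*(a) $\mu_u(1)-\mu_v(1)\to0$ as $v\to\infty$, for $u\ge v$.*

*(b) $\mu_u(f)-\mu_u(1)\,\mathbb Ef(\zeta)\to0$ as $u\to\infty$, for bounded continuous $f$.*

*Proof.* Constants here may depend on $K_0$. By the Markov property, $\mu_u(f)=\mu_v(Q_{v,u}f)$, where

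$$Q_{v,u}f(y)=\sigma^{-\theta}\,\mathbb E'_{v,\sigma}\big[W_{v,u}\sigma_u^\theta f(\sigma_u/u^{1/\alpha})\big],\qquad\sigma=yv^{1/\alpha}.$$

By Eqs. (S1), (S4) and (S5), $Q_{v,u}1\to1$ as $v\to\infty$, uniformly for $y$ bounded away from zero. The same equations give

$$Q_{v,u}1(y)\le C(1+y^{-\alpha})^C.\tag{S8}$$

Together with Eq. (S7), this proves (a).

For (b), take any sequence of paths with $K\le K_0$ and $u\to\infty$. Fix $\varepsilon\in(0,1)$, and put $v=\varepsilon u$ and $\tilde y=\varepsilon^{1/\alpha}y$. For $y$ in a compact subset of $(0,\infty)$, Eq. (S1) lets us replace $W$ by $V$ in $Q_{v,u}$. For $f(y)=y^{-q}$ with $q\ge0$, iteration of Eq. (S2) then gives the value

$$\tilde y^{-q}\sum_{N\ge0}(-\tilde y^{-\alpha})^N\int_{\varepsilon<w_N<\dots<w_1<1}\ \prod_{i=1}^N\Phi\big(d(uw_i)-\theta+q+(i-1)\alpha\big)\,dw .$$

We have $\Phi(q')\sim q'^{\,\alpha}$ for large $q'$, and $m_z\le\sigma^z$ for $z\le0$. Hence the $N$th term and the remainder of the iteration are both at most $\tilde y^{-q}(C\tilde y^{-\alpha})^N(N!)^{\alpha-1}$.

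The bound on $\Delta$ shows that $w\mapsto\Phi(d(uw)-z)$ converges weak-$*$ in $L^\infty(0,1)$ to the constant $\Lambda(z)$. Products in distinct variables converge in the same sense. So the series converges, locally uniformly in $y$, to

$$\tilde y^{-q}\sum_{N\ge0}\frac{[-(1-\varepsilon)\tilde y^{-\alpha}]^N}{N!}\prod_{i=1}^N\Lambda\big(\theta-q-(i-1)\alpha\big)=\mathbb E_{\tilde y}Z_{1-\varepsilon}^{-q}.$$

The equality follows by iterating $\frac{d}{dw}\mathbb EZ_w^{-q}=-\Lambda(\theta-q)\,\mathbb EZ_w^{-q-\alpha}$ in the same way.

These moments are Laplace transforms of the logarithmic increment, which is nonnegative. By the continuity theorem, $Q_{v,u}f(y)\to\mathbb E_{\tilde y}f(Z_{1-\varepsilon})$ locally uniformly, for every bounded continuous $f$. Equations (S7) and (S8) control small and large $y$. Therefore

$$\mu_u(f)-\int\mu_{\varepsilon u}(dy)\ \mathbb E_{\varepsilon^{1/\alpha}y}f(Z_{1-\varepsilon})\to0 .$$

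As $\varepsilon\to0$, the integrand tends to $\mathbb Ef(\zeta)$ uniformly for bounded $y$, by self-similarity and the quoted theorem. The measures $\mu_{\varepsilon u}$ are tight by Eq. (S7), and part (a) compares their mass with $\mu_u(1)$. This proves (b). ∎

By Eq. (S7), part (b) extends to $f(y)=y^{-\theta}$. It also extends to $y^{-\theta}\mathbf 1\{y>y_1\}$ whenever $y_1$ is not an atom of $\zeta$. Fatou's lemma gives $\mathbb E\zeta^q<\infty$ for all $q<\alpha-\theta$.

## III. Average over Brownian paths

The density of $\tau$ is

$$\varphi(u)=L(4\pi D)^{-1/2}u^{-3/2}e^{-L^2/4Du}.$$

Write $\mathbb E^u$ for expectation given $\tau=u$. Under this conditioning, $Y=x_M-B$ is the modulus of a three-dimensional Brownian bridge of duration $u$, running from a point at distance $L$ to the origin [17].

**Lemma 3.** *$\sup_u\mathbb E^uK^N<\infty$ for every $N$.*

*Proof.* First let $Y$ be a three-dimensional Bessel process started at $0$ or $L$, so that $dY=\sqrt{2D}\,d\tilde B+2D\,dw/Y$. Define $U$ by

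$$U''(\ell)=\mathbf 1_{\Omega_j}(x_M-\ell)-p_j,\qquad U(0)=U'(0)=0.$$

By (A2), $|U'(\ell)|\le C\ell^{1-\delta}$ and $|U(\ell)|\le C\ell^{2-\delta}$. Itô's formula, which holds for bounded measurable $U''$, gives

$$D\int_0^uU''(Y)\,dw=U(Y_u)-U(Y_0)-2D\int_0^u\frac{U'(Y)}{Y}dw-\sqrt{2D}\int_0^uU'(Y)\,d\tilde B .$$

The drift term is at most $C\int_0^uY^{-\delta}dw$, and

$$D(2-\delta)(3-\delta)\int_0^uY^{-\delta}dw=Y_u^{2-\delta}-Y_0^{2-\delta}-\sqrt{2D}\,(2-\delta)\int_0^uY^{1-\delta}d\tilde B .$$

We have $\|\sup_{w\le u}Y_w\|_N\le C(1+u)^{1/2}$. The Burkholder–Davis–Gundy inequality then yields

$$\big\|\sup\nolimits_{w\le u}\Delta(w)\big\|_N\le C(1+u)^{1-\delta/2}.$$

Summing over $u=2^i$ shows that $K$, taken over $[0,\infty)$, has all moments.

Now consider the bridge with $u\ge1$. Its first half and its time-reversed second half each have density at most $2^{3/2}e^{L^2/4D}$ with respect to free Brownian motion. For $w\ge u/2$,

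$$\Delta(w)\le\Delta(u/2)+2\sup_{w'\le u/2}\Delta^{\rm rev}(w'),$$

where $\Delta^{\rm rev}$ refers to the reversed path. This gives the claim. For $u\le1$, $K$ is bounded. ∎

Lemmas 1 and 3 give

$$\mathbb E^u[W_w\sigma_w^z]\le C(1+w)^{(z-z_0)/\alpha},\qquad w\le u,\ z<\alpha.\tag{S9}$$

Consider cases (i) and (ii). For fixed $v$ and $u\to\infty$, the bridge on $[0,v]$ has a density with respect to the Bessel process that tends boundedly to one. The Bessel process is the Doob transform by $Y$ of Brownian motion killed at $\tau$. Hence

$$\mathbb E^u\mu_v(1)\to a_v/L,\qquad a_v=\mathbb E[Y_vW_v\sigma_v^\theta;\tau>v].$$

Apply Lemma 2(a) on $\{K\le K_0\}$ and Lemmas 1 and 3 on its complement. This shows that

$$\lim_{v\to\infty}\limsup_{u\to\infty}\big|\mathbb E^u\mu_u(1)-a_v/L\big|=0 .$$

Thus $a=\lim_v a_v$ exists and is finite. It is positive by the lower bound in Lemma 1. The same truncation in Lemma 2(b) gives

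$$\mathbb E^u\mu_u(f)\to(a/L)\,\mathbb Ef(\zeta)\tag{S10}$$

for all the functions $f$ admitted in Sec. II.

## IV. Tail of the distribution

Let $G(s)=\mathbb E[W_\tau;\sigma_\tau>s]$.

**Case (i).** Condition on $\tau=u$ and substitute $u=s^\alpha w$:

$$s^{\theta+\alpha/2}G(s)=\int_0^\infty s^{3\alpha/2}\varphi(s^\alpha w)\,w^{-\theta/\alpha}\ \mathbb E^u\mu_u\big(y^{-\theta}\mathbf 1\{y>w^{-1/\alpha}\}\big)\,dw .$$

Choose $z\in(\theta+\alpha/2,\alpha)$. By Eq. (S9) and Markov's inequality, the range $u<1$ contributes $O(s^{-z})$ to $G$. For $u\ge1$ the integrand is at most

$$Cw^{-3/2}\min\{w^{-\theta/\alpha},\,w^{(z-\theta)/\alpha}\},$$

which is integrable. Equation (S10) and dominated convergence give

$$s^{\theta+\alpha/2}G(s)\to\frac{a}{\sqrt{4\pi D}}\,\mathbb E\Big[\zeta^{-\theta}\int_{\zeta^{-\alpha}}^\infty w^{-3/2-\theta/\alpha}dw\Big]=\frac{A_1}{\theta+\alpha/2}.\tag{S11}$$

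**A smoothed tail.** For the other cases, take a nondecreasing $C^1$ function $f$ with $f=0$ on $[0,1]$ and $f=1$ on $[1+\varepsilon,\infty)$. Put $G_f(s)=\mathbb E[W_\tau f(\sigma_\tau/s)]$ and $\nu_f=\int f\nu\,dr$. Then

$$G_f(s)\le G(s)\le G_f\big(s/(1+\varepsilon)\big),\qquad \lim_{\varepsilon\to0}\nu_f=1/\Gamma(1-\alpha).$$

It therefore suffices to study $G_f$. For $s\ge4$ the compensation formula gives

$$s^\alpha\,\mathbb E'[W_uf(\sigma_u/s)]=\int_0^u\mathbb E'[W_w\,\mathcal A_s(B_w,\sigma_w)]\,dw,\tag{S12}$$

where

$$\mathcal A_s(x,\sigma)=s^\alpha\int_0^\infty\Big[e^{-\int_{\sigma-1}^{\sigma-1+r}k(x,s')ds'}f\Big(\frac{\sigma+r}{s}\Big)-f\Big(\frac\sigma s\Big)\Big]\nu(r)\,dr .$$

If $\sigma\le s/2$, the bracket is bounded and vanishes for $r<s/2$. If $\sigma>s/2$, it is at most $C\min(1,r/s)$ in modulus. So $|\mathcal A_s|\le C$.

Substituting $r=sr'$ and using (A1), we find two limits:

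* For fixed $x$ and $\sigma$, $\mathcal A_s(x,\sigma)\to\nu_f\exp\big(-\int_{\sigma-1}^\infty k(x,s')ds'\big)$ as $s\to\infty$. This limit is positive on $\Omega_1$ and zero elsewhere.
* If $\sigma\to\infty$ and $\sigma/s\to0$, then $\mathcal A_s(x,\sigma)\to\nu_f\mathbf 1_{\Omega_1}(x)$ uniformly in $x$.

**Case (iii).** Since $z_0>\alpha/2$, Eq. (S9) gives

$$\mathbb E\int_0^\tau W_w\,dw\le C\int_0^\infty\varphi(u)(1+u)^{1-z_0/\alpha}du<\infty .$$

Dominated convergence in Eq. (S12) with $u=\tau$, followed by $\varepsilon\to0$, yields

$$G(s)\sim(A_3/\alpha)\,s^{-\alpha}.\tag{S13}$$

The amplitude is positive because $B$ spends positive mean time in $\Omega_1$ before $\tau$.

**Case (ii).** Now $\theta=\alpha/2$. Write

$$s^\alpha G_f(s)=\int_0^\infty\varphi(u)\chi_s(u)\,du,\qquad \chi_s(u)=s^\alpha\,\mathbb E^u[W_uf(\sigma_u/s)].$$

By Eqs. (S9) and (S12), $\chi_s(u)\le C\min\{u^{1/2},\,s^\alpha u^{-1/2}\}$. For any fixed $u_0$, the ranges $u<u_0$ and $u>s^\alpha/u_0$ therefore contribute $O(1)$.

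It remains to find $\chi_s(u)$ when $u\to\infty$ and $u/s^\alpha\to0$. In Eq. (S12), times $w<\gamma u$ contribute at most $C\sqrt{\gamma u}$ after averaging over paths. Paths with $K>K_0$ contribute at most $C\sqrt u\,\mathbb E^u[K^C;K>K_0]$.

For the remaining times and paths, use Lemma 2, Eq. (S7) and the second limit of $\mathcal A_s$. Uniformly over them,

$$\mathbb E'[W_w\mathcal A_s(B_w,\sigma_w)]=w^{-1/2}\big[\nu_f\mathbf 1_{\Omega_1}(B_w)\,\mu_u(1)\,\mathbb E\zeta^{-\alpha/2}+o(1)\big].$$

Integration by parts and the bound on $\Delta$ give

$$\int_{\gamma u}^u\mathbf 1_{\Omega_1}(B_w)\,w^{-1/2}dw=2p_1(1-\sqrt\gamma)\sqrt u+o(\sqrt u).$$

Letting $\gamma\to0$ and $K_0\to\infty$, we get $\chi_s(u)\sim2\nu_fp_1(a/L)\,\mathbb E\zeta^{-\alpha/2}\sqrt u$. Integrating against $\varphi$ over $u_0<u<s^\alpha/u_0$, and then letting $u_0\to\infty$ and $\varepsilon\to0$, gives

$$G(s)\sim(A_2/\alpha)\,s^{-\alpha}\ln s.\tag{S14}$$

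## V. From the tail to the density

By Eqs. (S11), (S13) and (S14), $G$ is regularly varying with index $-\omega$. Here $\omega=\theta+\alpha/2$ in case (i), and $\omega=\alpha$ otherwise. Also $\int_s^\infty H=G(s+1)$. The theorem follows once we show that $sH(s)/G(s)\to\omega$. Since $H$ need not be monotone, we use Eq. (4) to prove that it cannot decrease abruptly.

**Lengthening a trap.** Replace the inserted jump $r$ by $r'\ge r$. Its own factor in $V$ is multiplied by at least $(r/r')^{d_n}$. All later traps are shifted to larger times, so their factors in $V$ do not decrease. The correction in Eq. (S1) changes only at clock times beyond $r$. With $n_*=1+\alpha+d_n$, we obtain

$$\nu(r')W^{u,r'}\ge(r/r')^{n_*}\,e^{-C(1+r)^{-\delta}}\,\nu(r)W^{u,r}.\tag{S15}$$

The indicator in Eq. (4) can only increase when $s$ increases.

Fix $\gamma\le1/8$, and let $H_>(s)$ be the part of Eq. (4) with $s-S_\tau>\gamma s$. By Eq. (S15), uniformly for $s\le s'\le(1+\varepsilon)s$,

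$$H(s')\ge(1-o(1))\,(1+\varepsilon/\gamma)^{-n_*}H_>(s).\tag{S16}$$

**Trajectories without a long trap.** For $\ell\le s/8$, let $H_\ell(s)$ be the part of Eq. (4) with $\ell/2<s-S_\tau\le\ell$. Apply Eq. (S15) and integrate over $s'\in[s,s+\ell]$. This gives

$$\ell H_\ell(s)\le C\,\mathbb E[W_\tau;\ s\le S_\tau\le2s,\ M\le2\ell].$$

We claim that, for large $s$, the expectation is at most $C(\ell/s)^2G(s)$.

First suppose $\tau>s^\alpha$, and put $v=s^\alpha/2$. Then $W_\tau\le CW_v$. Independently of $W_v$ and $B$, the probability of no jump larger than $2\ell$ in $(v,2v]$ is $e^{-c(s/\ell)^\alpha}$. By Eq. (S9),

$$\mathbb E[W_v;\tau>s^\alpha]\le Cs^{-z_0-\alpha/2}\le CG(s).$$

This proves the claim for $\tau>s^\alpha$.

Next suppose $\tau\le s^\alpha$, and let $u_*$ be the first time at which $S$ exceeds $s/4$. On the event considered, $S_{u_*}\le s/2$, $u_*<\tau$ and $W_\tau\le CW_{u_*}$. After $u_*$, the subordinator must gain at least $s/2$ within time $s^\alpha$, using only jumps of size at most $2\ell$. By the exponential Chebyshev inequality with parameter $1/(2\ell)$, this has probability at most

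$$\exp\big[-s/(4\ell)+C(s/\ell)^\alpha\big]\le C(\ell/s)^2 .$$

On the other hand, $S_\tau-S_{u_*}\le s$ has conditional probability at least $\mathbb P(S_1\le1)>0$, and in that event $W_\tau\ge cW_{u_*}$. Therefore

$$\mathbb E[W_{u_*};\ u_*<\tau\le s^\alpha,\ S_{u_*}\le s/2]\le CG(s/4)\le CG(s).$$

This completes the proof of the claim. Summing over $\ell=2^{-i}\gamma s$, $i\ge0$, gives

$$H(s)-H_>(s)\le C\gamma\,G(s)/s,\tag{S17}$$

with $C$ independent of $\gamma$.

**Conclusion.** Combine Eqs. (S16) and (S17), and average over $s'\in[s,(1+\varepsilon)s]$. Regular variation gives

$$\limsup_{s\to\infty}\frac{sH(s)}{G(s)}\le C\gamma+(1+\varepsilon/\gamma)^{n_*}\,\frac{1-(1+\varepsilon)^{-\omega}}{\varepsilon}.$$

Averaging instead over $s\in[s'/(1+\varepsilon),s']$ gives

$$\liminf_{s'\to\infty}\frac{s'H(s')}{G(s')}\ge(1+\varepsilon/\gamma)^{-n_*}\Big[\frac{(1+\varepsilon)^\omega-1}{1-(1+\varepsilon)^{-1}}-C\gamma\Big].$$

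Let $\varepsilon\to0$ and then $\gamma\to0$. Both bounds tend to $\omega$, so $H(s)\sim\omega G(s)/s$. With Eqs. (S11), (S13), (S14) and (3), this proves Eq. (6). ∎
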